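\documentclass[12pt]{amsart}
\usepackage[letterpaper,hmargin=1.1in,vmargin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[T1]{fontenc}
\usepackage{lmodern,microtype}
\usepackage[hidelinks]{hyperref}
\newcommand{\PP}{\mathbf P}
\renewcommand{\AA}{\mathbf A}
\newcommand{\CC}{\mathbf C}
\newcommand{\OO}{\mathcal O}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\pr}{pr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\title[Algebraic ellipticity of double covers and their resolutions]
{Algebraic ellipticity of double covers of $(\mathbf P^1)^n$ and of their resolutions}
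\author{Claude}
\date{Autonomous unpublished manuscript}
\expandafter\providecommand\csname subjclassname@2020\endcsname{2020 Mathematics Subject Classification}
\subjclass[2020]{Primary 14J45; Secondary 14E05, 14M20, 32Q56}
\keywords{Algebraic Gromov ellipticity; double cover; resolution of singularities; algebraic spray; conic bundle}
\begin{document}

\begin{abstract}
Dvorsky, Kaliman and Zaidenberg proved that a double cover of $(\mathbf P^1)^3$ with smooth branch divisor of tridegree $(2,2,2)$ is algebraically Gromov elliptic. We remove the smoothness hypothesis: every integral double cover of this tridegree has an algebraically elliptic resolution of singularities. We also treat covers of multidegree $(2,\dots,2)$ of any product of projective spaces, in any dimension, when the branch divisor is smooth or nodal. In both cases, ellipticity passes from the resolution to every smooth complete variety that maps onto it with stably rational generic fiber. As an application, the Artin--Mumford threefold has an algebraically elliptic smooth projective model.
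\end{abstract}
\maketitle

\section{Introduction}
Unless another field is named, varieties are integral and defined over $\CC$. A spray on a smooth variety $V$ consists of a vector bundle $E\to V$ and a morphism $s:E\to V$ that restricts to the identity on the zero section. One calls $V$ algebraically elliptic in the sense of Gromov \cite{Gro} if it carries a spray such that, for every $v\in V$, the map $s|_{E_v}$ is a submersion at $0_v$. Such a variety is unirational, and Gromov asked whether the converse holds for complete varieties. The answer is positive for retract rational varieties, by Banecki \cite{Ban} and Kaliman \cite{Kal}. It is also positive for smooth cubic hypersurfaces \cite{KZCub} and smooth quartic double spaces \cite{DKZa}.

Dvorsky, Kaliman and Zaidenberg \cite[Theorem 1.1]{DKZb} added to this list the double covers of $(\PP^1)^3$ with smooth branch divisor of tridegree $(2,2,2)$, which are irrational Fano threefolds. Zaidenberg \cite[Theorem 1]{ZaiVerra} then treated smooth covers of $\PP^m\times\PP^n$ of bidegree $(2,2)$. Elliptic resolutions of certain irrational quartic threefolds with sixteen nodes were found in \cite{DKZc}. Here we extend the first two of these results to any number of factors, to singular branch divisors, and to all higher birational models.

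Let $Y=\PP^{n_1}\times\dots\times\PP^{n_r}$ have dimension $n\ge2$, let $R$ be an effective divisor on $Y$ of multidegree $(2,\dots,2)$, and let $\pi:X\to Y$ be the double cover branched along $R$. We assume that $R$ is not twice a divisor. Equivalently, $X$ is integral; in the excluded case it is a union of two copies of $Y$.

\begin{theorem}\label{thm:main}
Suppose that $R$ is smooth or has only ordinary double points, and let $\widetilde X$ be the blow-up of $X$ at its singular points. Then $\widetilde X$ is algebraically elliptic. So is every smooth complete variety $V$ that admits a dominant morphism $V\to\widetilde X$ with stably rational generic fiber.
\end{theorem}

In particular, smooth double covers of $(\PP^1)^n$ of multidegree $(2,\dots,2)$ are algebraically elliptic for all $n$. The last assertion applies to every birational morphism $V\to\widetilde X$, whether or not it factors into blow-ups with smooth centers. In the setting of \cite{DKZb} we need no assumption on the singularities at all.

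\begin{theorem}\label{thm:three}
Let $Y=(\PP^1)^3$, and let $R$ be arbitrary, possibly reducible or nonreduced. Then $X$ has a projective resolution $\widetilde X\to X$, an isomorphism over $X^{\sm}$, such that $\widetilde X$ is algebraically elliptic. So is every smooth complete variety $V$ that admits a dominant morphism $V\to\widetilde X$ with stably rational generic fiber.
\end{theorem}

The Artin--Mumford threefold \cite{AM} is birational to one of these singular covers. We thus obtain an algebraically elliptic smooth projective threefold with torsion in its third integral cohomology group (Proposition~\ref{prop:AM}).

A positive answer to Gromov's question would imply more, namely ellipticity of every smooth complete model of $X$, for all $Y$ and $R$. We do not prove this. Our results concern the models that dominate $\widetilde X$, and for $n\ge4$ they restrict the singularities of $R$.

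As in \cite{DKZb}, we construct local rank-one sprays, that is, morphisms
\[
 s:U\times\AA^1\longrightarrow V,\qquad s(u,0)=u,
\]
with $U$ Zariski open in $V$. The vector $\partial_ts(v,0)\in T_vV$ is the velocity of $s$ at $v\in U$. We use the following form of Gromov's localization principle \cite[Lemma 2.5]{KZCub}, which rests on \cite{KZ}: a smooth variety is algebraically elliptic if each of its tangent spaces is spanned by such velocities.

The sprays in \cite{DKZb} run along the fibers of three del Pezzo fibrations, and their construction requires control of every singular fiber. We replace this by a condition on a single local ring. We call $v\in V$ \emph{movable} if some product $V\times\AA^N$ has a rational fibration with rational generic fiber whose base is dominated by $\{v\}\times\AA^N$. Section~\ref{sec:sprays} shows that velocities span the tangent space at a movable point. The proof applies Banecki's retraction argument \cite{Ban} to the generic fiber, at a point that need not be rational. Unlike the existence of sprays, movability makes sense at singular points and for valuation rings, and it passes at once to higher models.

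In Section~\ref{sec:moving} we transfer movability by families of birational maps. This develops the method of moving involutions of \cite{KZCub,DKZa}; conics are used for a similar transfer of sprays in \cite{ZaiConic,ZaiVerra}. Our maps need not be local isomorphisms, and their parameters may be rational functions with poles. Section~\ref{sec:conics} uses the maps that slide a point along the conics lying over the coordinate lines. With general parameters they move every smooth point of $X$ to general position, but they fix the singular points. To leave a singular point, we choose parameters that approach the indeterminacy locus at a prescribed rate. Section~\ref{sec:covers} deduces the two theorems.

\paragraph{AI disclosure.}
The arguments and the text of this paper were produced by an AI system.

\section{Sprays at a movable point}\label{sec:sprays}
In what follows, a local ring is a local domain $A\supset\CC$, not necessarily Noetherian, whose fraction field $K$ is finitely generated over $\CC$. We write $\mm$ for its maximal ideal, $\kappa$ for its residue field, and $\bar a$ for the residue of $a\in A$. For independent variables $t=(t_1,\dots,t_N)$, put
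\[
 A(t)=A[t]_{\mm[t]}.
\]
This ring is obtained from $A[t]$ by inverting the polynomials that have a unit coefficient. It is local, with fraction field $K(t)$ and residue field $\kappa(t)$. We have $A(t)(t')=A(t,t')$, and any inclusion $A\subset A'$ of local rings gives $A(t)\subset A'(t)$.

A field extension $K/L$ is stably rational if some $K(t)$ is purely transcendental over $L$. This property is transitive in towers. We call $A$ \emph{movable} if some $A(t)$ contains a field $L\supset\CC$ such that $K(t)/L$ is stably rational. A point of a variety, closed or not, is movable if its local ring is movable.

\begin{lemma}\label{lem:formal}
Let $A$ be a local ring with fraction field $K$.
\begin{enumerate}
\item If $A=K$, or if $K/\CC$ is stably rational, then $A$ is movable.
\item If $A(t)$ is movable, then so is $A$.
\item Let $A'\supset A$ be a local ring whose fraction field $K'$ is stably rational over $K$. If $A$ is movable, then so is $A'$.
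\end{enumerate}
\end{lemma}
\begin{proof}
For (1), take $L=K$ or $L=\CC$. Assertion (2) follows from $A(t)(t')=A(t,t')$. For (3), a field $L\subset A(t)$ as in the definition lies in $A'(t)$, and both $K'(t)/K(t)$ and $K(t)/L$ are stably rational.
\end{proof}

By (3), all points of a variety are movable as soon as its closed points are.

\begin{proposition}\label{prop:sprays}
Let $v$ be a movable closed point of a smooth complete variety $V$. Then $T_vV$ is spanned by velocities of local rank-one sprays with values in $V$.
\end{proposition}

The proof needs a version of Banecki's theorem for an arbitrary scheme point. We follow the proof in \cite[Sections 2 and 3]{Ban}, with the linear projection used there replaced by Gabber's presentation lemma. We use only the following part of that lemma \cite[Theorem 3.1.1]{CHK}. Let $\Omega$ be a smooth affine variety of dimension $m$ over an infinite field, let $Z\subsetneq\Omega$ be a reduced closed subscheme, and let $\omega\in Z$. Then some neighborhood $U$ of $\omega$ admits an \'etale morphism to $\AA^m$ whose restriction to $Z\cap U$ is an immersion.

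\begin{lemma}[Local retractions]\label{lem:retract}
Let $W$ be a smooth $L$-rational variety over an infinite field $L$, and let $\omega$ be any point of $W$. There are rational maps
\[
 i:W\dashrightarrow\AA^m_L,\qquad r:\AA^m_L\dashrightarrow W,
\]
regular at $\omega$ and at $i(\omega)$ respectively, such that $r\circ i=\operatorname{id}_W$.
\end{lemma}
\begin{proof}
We may assume that $W$ is closed in $\AA^l_L$. Let $x=(x_1,\dots,x_l)$ be the coordinate functions on $W$. Extend a birational map from $W$ to an affine space to a rational map on $\AA^l_L$, and compose the extension with the inverse birational map. This gives a rational map
\[
 (p_1/q,\dots,p_l/q):\AA^l_L\dashrightarrow W,
\]
where the polynomials $p_j,q$ satisfy $q(x)\ne0$ and $p_j(x)=x_jq(x)$ in $L[W]$.

Let $z$ be the coordinate on $\AA^1$. Apply Gabber's lemma to $\Omega=W\times\AA^1$, the zero set of $zq(x)$, and the point $(\omega,0)$. Let $\varphi$ be the resulting \'etale morphism, and let
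\[
 \Lambda_0=\OO_{\AA^m_L,\varphi(\omega,0)}\subset\Lambda=\OO_{\Omega,(\omega,0)}
\]
be the induced inclusion. Let $\mathfrak a$ be the radical of $zq(x)\Lambda$, and put $\mathfrak a_0=\mathfrak a\cap\Lambda_0$. The immersion property says that $\Lambda_0/\mathfrak a_0=\Lambda/\mathfrak a$. Thus $\Spec(\Lambda/\mathfrak a)$ is a section of $\Spec(\Lambda/\mathfrak a_0\Lambda)\to\Spec(\Lambda_0/\mathfrak a_0)$. Since $\varphi$ is \'etale, this section is an open subscheme. It contains the closed point, so $\mathfrak a=\mathfrak a_0\Lambda$. Iterating the equality $\Lambda=\Lambda_0+\mathfrak a_0\Lambda$, we get $\Lambda=\Lambda_0+\mathfrak a^k$ for all $k$. Hence
\[
 \Lambda=\Lambda_0+zq(x)\Lambda.
\]

Choose $\psi=(\psi_1,\dots,\psi_l)\in\Lambda_0^l$ with $\psi_j\equiv x_j$ modulo $zq(x)\Lambda$. Then
\[
 q(\psi)\in q(x)(1+z\Lambda),\qquad p_j(\psi)\in q(x)(x_j+z\Lambda).
\]
Therefore $r_j=p_j(\psi)/q(\psi)$ belongs to $x_j+z\Lambda$. Faithful flatness gives $\Lambda\cap\Frac\Lambda_0=\Lambda_0$, so $r_j\in\Lambda_0$. The map $r=(r_1,\dots,r_l)$ takes values in $W$ and is regular at $\varphi(\omega,0)$. Setting $z=0$ shows that $r\circ i=\operatorname{id}_W$ for $i=\varphi(\,\cdot\,,0)$.
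\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sprays}]
Let $A=\OO_{V,v}$. After adding variables, we have a field $L\subset A(t)$ over which $\CC(V)(t)$ is purely transcendental. The ring $A(t)$ is the local ring of $V\times\AA^N$ at the generic point $\omega$ of $\{v\}\times\AA^N$. Choose a smooth affine variety $B$ with function field $L$. The inclusion $L\subset A(t)$ defines a rational map
\[
 \Phi:V\times\AA^N\dashrightarrow B
\]
that is regular at $\omega$ and sends $\omega$ to the generic point of $B$. The generic fiber of $\Phi$, taken on its domain of definition, is a smooth $L$-rational variety containing $\omega$.

Apply Lemma~\ref{lem:retract} to this fiber, and compose $r$ with the projection to $V$. We obtain rational maps
\[
 i:V\times\AA^N\dashrightarrow\AA^m,\qquad \Psi:B\times\PP^m\dashrightarrow V,
\]
regular at $\omega$ and at $(\Phi,i)(\omega)$ respectively, such that
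\begin{equation}\label{eq:return}
 \Psi\bigl(\Phi(u,c),i(u,c)\bigr)=u.
\end{equation}
Since $V$ is complete, the indeterminacy locus $I$ of $\Psi$ has codimension at least two. Hence its fiber $I_b\subset\PP^m$ over a general $b\in B$ has codimension at least two.

Fix a general $c\in\AA^N$, and put $b=\Phi(v,c)$ and $z=i(v,c)$. Then $z\notin I_b$. Since $\Phi(v,\cdot)$ is dominant, the point $b$ is general and $\Phi(v,\cdot)$ is a submersion at $c$. It follows that $\ker d\Phi_{(v,c)}$ projects onto $T_vV$. Differentiating \eqref{eq:return} along this kernel shows that $\Psi(b,\cdot)$ is a submersion at $z$.

We finish by choosing lines that avoid the indeterminacy locus, as in \cite[Section 4]{KZCub}. For general $e\in\CC^m$, the projective line through $z$ with direction $e$ misses $I_b$. On a neighborhood $U$ of $v$, the formula
\[
 (u,\lambda)\longmapsto\bigl(\Phi(u,c),\,i(u,c)+\lambda e\bigr)
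\]
defines a morphism $U\times\PP^1\to B\times\PP^m$. The preimage of $I$ is closed and misses $\{v\}\times\PP^1$, so it becomes empty when $U$ is shrunk. By \eqref{eq:return}, the composite with $\Psi$ restricts to a local rank-one spray on $U$. Its velocity at $v$ is the derivative of $\Psi(b,\cdot)$ at $z$ in the direction $e$. These vectors span $T_vV$.
\end{proof}

\begin{corollary}\label{cor:criterion}
Let $X'$ be a variety all of whose points are movable. If a smooth complete variety $V$ admits a dominant morphism to $X'$ with stably rational generic fiber, then $V$ is algebraically elliptic.
\end{corollary}
\begin{proof}
Each local ring of $V$ contains a local ring of $X'$, and is movable by Lemma~\ref{lem:formal}(3). Now apply Proposition~\ref{prop:sprays} and the localization principle.
\end{proof}

\section{Moving points by birational maps}\label{sec:moving}
In this section $X$ and $X'$ are arbitrary varieties. A \emph{family of birational maps} is a rational map $\sigma:X\times\AA^N\dashrightarrow X'$ such that
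\[
 (\sigma,\pr_2):X\times\AA^N\dashrightarrow X'\times\AA^N
\]
is birational. A composite of such families, with independent parameters, is again such a family. The \emph{center} of an $A$-point $\Spec A\to X'$ is the image of the closed point.

\begin{lemma}[Transfer of movability]\label{lem:transfer}
Let $A$ be a local ring whose fraction field $K$ is a stably rational extension of $\CC(X)$, and let $P\in X(K)$ be the corresponding point. Let $\sigma:X\times\AA^N\dashrightarrow X'$ be a family of birational maps that is regular at $(P,\xi)$ for some $\xi\in K^N$. If $\sigma(P,\xi)$ extends to an $A$-point of $X'$ with movable center, then $A$ is movable.
\end{lemma}
\begin{proof}
We may assume that $\mm\ne0$. Let $x'$ be the center, and let $g_1,\dots,g_l$ generate the coordinate ring of an affine neighborhood of $x'$. The rational functions $G_j(T)=g_j(\sigma(P,T))$ over $K$ are regular at $\xi$, and $G_j(\xi)\in A$. Write
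\[
 G_j(\xi+T)=G_j(\xi)+\frac{p_j(T)}{1+q_j(T)},
\]
where $p_j,q_j\in K[T]$ have no constant term. Choose $0\ne f\in\mm$ such that all $fp_j$ and $fq_j$ lie in $\mm[T]$. Then $p_j(ft)$ and $q_j(ft)$ lie in $\mm[t]$. Consequently $\sigma(P,\xi+ft)$ is an $A(t)$-point of $X'$, again with center $x'$.

The entries of $\eta=\xi+ft$ are algebraically independent over $K$ and generate $K(t)$ over $K$. Since $(\sigma,\pr_2)$ is birational, the point $\sigma(P,\eta)$ embeds $\CC(X')$ into $K(t)$, and
\[
 \CC(X')\subset\CC(X')(\eta)=\CC(X)(\eta)\subset K(\eta)=K(t)
\]
is a tower of stably rational extensions. This embedding sends $\OO_{X',x'}$ into $A(t)$. We conclude by Lemma~\ref{lem:formal}(3) and (2).
\end{proof}

The involutions in the next proof are those of \cite{KZCub} and \cite{DKZa}.

\begin{lemma}\label{lem:involutions}
The following points are movable:
\begin{enumerate}
\item all points of a smooth cubic threefold;
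\item all points outside the ramification divisor of a unirational double cover of $\PP^3$ branched along a reduced quartic surface.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q$ be the threefold in question; it is unirational in both cases. In case (1), let $i_p(x)$ be the third point of $Q$ on the line through $p$ and $x$. This map is regular at pairs whose line meets $Q$ in three distinct points. For a fixed closed point $x$, projection from $x$ has degree two. Hence a general $p$ gives such a pair, and $p\mapsto i_p(x)$ is birational.

In case (2), consider pairs $(p,x)$ whose images in $\PP^3$ span a line meeting the quartic in four distinct points. The preimage of the line is a smooth curve of genus one. Define $i_p(x)$ by the linear equivalence $x+i_p(x)\sim2p$ on this curve. The group law shows that $i_p(x)$ is regular on the open set of such pairs. If $x$ is a closed point outside the ramification divisor, a general line through its image is of this type. On each of the corresponding curves the map $p\mapsto i_p(x)$ is nonconstant, so it is dominant on $Q$.

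In both cases $(p,x)\mapsto(p,i_p(x))$ is a birational involution. Choose a dominant rational map $\varphi:\AA^3\dashrightarrow Q$. Then $\sigma(x,t)=i_{\varphi(t)}(x)$ is a family of birational maps. For a closed point $x$ as above, it defines an $\OO_{Q,x}(t)$-point of $Q$ whose center is the generic point. Lemmas~\ref{lem:transfer} and~\ref{lem:formal} show that $x$ is movable.
\end{proof}

For singularities that are not ordinary it is convenient to work with valuation rings, in which every finitely generated ideal is principal. The following lemma takes us back to varieties.

\begin{lemma}\label{lem:compact}
Let $X$ be projective, and suppose that every valuation ring of $\CC(X)$ containing $\CC$ is movable. Then $X$ is birational to a projective variety all of whose points are movable.
\end{lemma}
\begin{proof}
Let $\mathcal V$ be such a valuation ring with residue field $\CC$, and let $L\subset\mathcal V(t)$ be as in the definition of movability. Choose generators $y_1,\dots,y_l$ of $L$ over $\CC$, of which the first $d$ form a transcendence basis. Since $L$ embeds into the residue field $\CC(t)$, some $d\times d$ minor $D$ of the matrix $(\partial y_i/\partial t_j)_{i\le d}$ is a unit of $\mathcal V(t)$. Write each of $y_1,\dots,y_l,D^{-1}$ as a quotient of two elements of $\mathcal V[t]$, where the denominator has a coefficient equal to $1$. Let $S\subset\mathcal V$ be the finite set of all coefficients that occur.

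Let $A\supset S$ be the local ring of a closed point on some model of $\CC(X)$. Then $y_i\in A(t)$, and $D$ is a unit of $A(t)$. Hence the residues of $y_1,\dots,y_d$ in the residue field of $A(t)$ are algebraically independent. As $\CC[y_1,\dots,y_l]$ is a domain of dimension $d$, it injects into that residue field. Thus $L\subset A(t)$, and $A$ is movable.

Every valuation ring of $\CC(X)$ over $\CC$ contains one with residue field $\CC$, and so contains one of the sets $S$. The Zariski--Riemann space is quasicompact \cite[Chapter VI, \S17]{ZS}, so finitely many sets $S_1,\dots,S_k$ suffice. Let $X'$ be the closure of the graph of the map $X\dashrightarrow(\PP^1)^M$ given by all their elements. For a closed point $x'\in X'$, choose a valuation ring dominating $\OO_{X',x'}$. It contains some $S_i$. Each element of $S_i$ defines a morphism $X'\to\PP^1$ that is therefore finite-valued at $x'$. Hence $S_i\subset\OO_{X',x'}$, and $x'$ is movable.
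\end{proof}

\section{Moving points along conics}\label{sec:conics}
Let $F\in\CC[x_1,\dots,x_n]$ have degree at most two in each variable, and assume that $F$ is not a square. Put
\[
 H=\{w^2=F(x)\}\subset\AA^{n+1},\qquad
 b_i=\partial_iF,\qquad a_i=\tfrac12\partial_i^2F.
\]
The polynomial $a_i$ does not involve $x_i$. The singular locus of $H$ is defined by the Jacobian ideal $J=(w,b_1,\dots,b_n)$.

The \emph{move in direction $i$ with parameter $s$} sends a point $P=(x,w)$ to the point $P'$ obtained by replacing $x_i$ with $x_i+\tau$ and $w$ with $w'$, where
\begin{equation}\label{eq:move}
 \tau=\frac{2ws+b_is^2}{1-a_is^2},\qquad
 w'=\frac{w+b_is+a_iws^2}{1-a_is^2}.
\end{equation}
Here and below, $a_i$ and $b_i$ are evaluated at the point being moved, and primes denote values at its image. Since $b_i'=b_i+2a_i\tau$, the pair $(\tau,w')$ is the unique solution of the linear system
\begin{equation}\label{eq:symmetric}
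 \tau=s(w+w'),\qquad w'-w=\tfrac12s(b_i+b_i').
\end{equation}
These equations give $w'^2-w^2=b_i\tau+a_i\tau^2$, so $P'\in H$. They are unchanged when the two points are interchanged and $s$ is replaced by $-s$. Thus the move with parameter $-s$ is the inverse move, and \eqref{eq:move} is a family of birational maps.

For an $A$-point $P$ of $H$, let $J(P)\subset A$ be the ideal generated by the values of $w,b_1,\dots,b_n$. Call a move \emph{integral} if $s\in A$ and $1-a_is^2$ is a unit. In that case $P'$ is an $A$-point congruent to $P$ modulo $J(P)$, so $J(P')\subset J(P)$. The inverse move is also integral, and hence $J(P')=J(P)$. A \emph{generic move} is one whose parameter is a new variable $t$. It is integral over $A(t)$.

\begin{lemma}\label{lem:generic}
Let $P$ be an $A$-point with $J(P)=(h)\ne0$, and make a generic move in direction $i$.
\begin{enumerate}
\item If $w/h$ or $b_i/h$ is a unit, then $w'/h$ is a unit. This hypothesis holds for at least one $i$.
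\item If $w/h$ is a unit, then the residue of $\tau/h$ is transcendental over $\kappa$.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $A$ is local, one of $w,b_1,\dots,b_n$ generates $J(P)$. Under the hypothesis of (1), the numerator of $w'/h$ in \eqref{eq:move} has a unit coefficient. In (2), the residue of $\tau/h$ is a nonzero element of $\kappa(t)$ that vanishes at $t=0$.
\end{proof}

\begin{proposition}\label{prop:smooth}
Every smooth point of $H$ is movable, and $H$ is unirational.
\end{proposition}
\begin{proof}
Let $A$ be the local ring of a smooth closed point, and let $P$ be the tautological $A$-point. Then $J(P)=A$. By Lemma~\ref{lem:generic}, one generic move makes $w$ a unit, and further generic moves in directions $1,\dots,n$ make the residues of $x_1,\dots,x_n$ algebraically independent over $\CC$. The center of the resulting $A(t)$-point is the generic point of $H$. Hence $A$ is movable by Lemmas~\ref{lem:transfer} and~\ref{lem:formal}. Taking residues also embeds $\CC(H)$ into $\CC(t)$.
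\end{proof}

For the rest of this section, suppose that the origin $o$ is an isolated singular point of $H$. Let $A$ be a local ring with fraction field $\CC(H)$ that dominates $\OO_{H,o}$, and let $P_0$ be the tautological $A$-point. We say that we can \emph{reach} a point $P$ if $P$ is an $A(t)$-point, for some finite set of variables $t$, obtained from $P_0$ by finitely many moves with parameters in $\Frac A(t)$. By Lemmas~\ref{lem:transfer} and~\ref{lem:formal}(2) and Proposition~\ref{prop:smooth}, \emph{the ring $A$ is movable if we can reach a point with smooth center}. When variables have been adjoined in the course of a proof, we continue to write $A$ for the enlarged ring.

\begin{proposition}\label{prop:transverse}
If $a_i(o)\ne0$ for some $i$ and $J(P_0)$ is principal, then $A$ is movable.
\end{proposition}
\begin{proof}
Say $i=1$ and $J(P_0)=(h)$; note that $0\ne h\in\mm$. By Lemma~\ref{lem:generic} we can reach a point $P$ centered at $o$ such that $J(P)=(w)=(h)$. It defines a homomorphism $\OO_{H,o}/J\to A/(h)$. Every unit of the Artinian local ring $\OO_{H,o}/J$ is a square. Hence there are a unit $r\in A$ and an element $c\in A$ with
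\[
 1-a_1r^2=ch.
\]
The sum of $2w+b_1r$ and $2w-b_1r$ generates $(h)$. Replacing $r$ by $-r$ if necessary, we may assume that $2w+b_1r=hu$ with $u$ a unit.

Move in direction $1$ with parameter $s=r+ht$, where $t$ is a new variable. After cancelling $h$, formula \eqref{eq:move} becomes
\[
 \tau=\frac{(r+ht)(u+b_1t)}{c-2a_1rt-a_1ht^2}.
\]
This is a unit of $A(t)$, since $r$, $u$ and $a_1$ are units of $A$. By \eqref{eq:symmetric}, $w'=\tau/s-w$ is a unit too. The new center therefore lies in $\{w\ne0\}\subset H^{\sm}$.
\end{proof}

If all $a_i(o)$ vanish, then $F$ vanishes on every coordinate axis, and all the coordinate conics through $o$ are double lines. In this case we write $\ell\subset H$ for the $x_1$-axis. Since $o$ is an isolated singularity, all but finitely many points of $\ell$ are smooth on $H$.

\begin{proposition}\label{prop:node}
If $o$ is an ordinary double point and $J(P_0)$ is principal, then $A$ is movable.
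\end{proposition}
\begin{proof}
If $n\le2$, the unirational variety $H$ is rational and Lemma~\ref{lem:formal}(1) applies. So let $n\ge3$. By Proposition~\ref{prop:transverse} we may assume that $a_i(o)=0$ for all $i$.

Let $F_2$ be the quadratic part of $F$. Consider the nondegenerate quadratic form $q=w^2-F_2(x)$ on $\CC^{n+1}$, and let $\langle\,,\rangle$ be the symmetric bilinear form with $\langle y,y\rangle=q(y)$. Let $e_0$ be the basis vector of the coordinate $w$, and $e_i$ that of $x_i$. Then $q(e_0)=1$, and $q(e_i)=\langle e_i,e_0\rangle=0$ for $i\ge1$.

We first prove the following claim: \emph{for every nonzero isotropic vector $e\in\CC^{n+1}$, we can reach a point $P$ with}
\begin{equation}\label{eq:jet}
 P\equiv he\pmod{h^2}
\end{equation}
\emph{for some generator $h$ of $J(P_0)$.}

Fix a generator $h$, and put $A_0=A/(h)$. At an ordinary double point, $J$ generates the maximal ideal of $\OO_{H,o}$. Hence $P_0=hy$, where $y\in A^{n+1}$ has a unit entry and $q(y)\equiv0$ modulo $h$. At such a point $a_i\in(h)$, so every move with parameter $s\in A$ is integral. By \eqref{eq:move}, its effect on $y$ modulo $h$ is the linear map
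\[
 x_i\longmapsto x_i+2sw+s^2\partial_iF_2(x),\qquad
 w\longmapsto w+s\,\partial_iF_2(x).
\]
This is the Eichler transformation $E(e_i,2se_0)$. Here, for isotropic $u$ and $v\perp u$,
\[
 E(u,v)y=y+\langle y,v\rangle u-\langle y,u\rangle v-\tfrac12q(v)\langle y,u\rangle u.
\]
These transformations preserve $q$ and satisfy $E(u,v+v')=E(u,v)E(u,v')$.

Let $\Gamma$ be the group generated by all $E(e_i,se_0)$ with $i\ge1$ and $s\in A_0$. Those with $s\in\CC$ generate a closed connected subgroup of $\mathrm{SO}(q)(\CC)$. Its Lie algebra contains the elements $e_i\wedge e_0$ and their brackets $\pm e_i\wedge e_j$, so it is the whole group. Let $u,v$ be complex vectors with $u\ne0$, $q(u)=\langle u,v\rangle=0$ and $q(v)=1$. By Witt's theorem some element of $\mathrm{SO}(q)(\CC)$ sends $(e_1,e_0)$ to $(u,\pm v)$. Conjugating, we find that $E(u,sv)\in\Gamma$ for all $s\in A_0$. For fixed $u$ these vectors $v$ span $u^\perp$. Thus $\Gamma$ contains $E(u,v)$ for every $v\in u^\perp\otimes A_0$.

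The isotropic cone is irreducible and spans $\CC^{n+1}$. We can therefore choose a complex isotropic $u$ such that $\langle e,u\rangle=1$ and $c=\langle y,u\rangle$ is a unit. Over $A_0$, write $y=ce+du+z$ with $z$ orthogonal to $e$ and $u$. Then $E(u,z/c)y=ce+d'u$ for some $d'$. This vector is isotropic, so $d'=0$. Replacing $h$ by $ch$ proves the claim.

Let $\alpha$ and $\beta$ be the linear parts of the polynomials $a_1$ and $b_1$; we have $\beta=\partial_1F_2\ne0$. At a point satisfying \eqref{eq:jet},
\[
 a_1\equiv h\alpha(e),\qquad b_1\equiv h\beta(e)\pmod{h^2}.
\]
Move this point in direction $1$ with parameter $s=t/h$, where $t$ is a new variable. Then
\begin{equation}\label{eq:jump}
 \tau=\frac{2hwt+b_1t^2}{h^2-a_1t^2},\qquad w'=\frac{h\tau}{t}-w.
\end{equation}
If $\tau\in A(t)$, the result is an $A(t)$-point whose center is the point of $\ell$ given by $x_1=\bar\tau$. It remains to choose $e$. Its $x$-component may be any nonzero vector of $\CC^n$.

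If $\alpha$ and $\beta$ are linearly independent, choose $e$ so that $\alpha(e)\ne0$ and $H$ is smooth at the point $x_1=-\beta(e)/\alpha(e)$ of $\ell$. Cancelling $h$ in \eqref{eq:jump} shows that $\tau\in A(t)$ and $\bar\tau=-\beta(e)/\alpha(e)$.

Otherwise $\alpha$ is a multiple of $\beta$. Since $n-1>n/2$, the nondegenerate form $F_2$ does not vanish identically on the hyperplane $\beta=0$. Choose $e$ with $\beta(e)=0$ and with nonzero $w$-component. Then $a_1,b_1\in(h^2)$, and $w/h$ is a unit. Cancelling $h^2$ in \eqref{eq:jump} shows that $\tau\in A(t)$, and that $\bar\tau$ is a nonzero function vanishing at $t=0$. The center is then the generic point of $\ell$.

In both cases we have reached a point with smooth center.
\end{proof}

For a degenerate double point, the ideal $J(P_0)$ can be much smaller than the ideal generated by the coordinates. Over a valuation ring, non-integral moves enlarge it step by step.

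\begin{proposition}\label{prop:valuation}
Suppose that $F$ has multiplicity two at the origin, that $a_i(o)=0$ for all $i$, and that $A$ is a valuation ring. Then we can reach either a point with smooth center, or a point with
\[
 x_i=hy_i\qquad(1\le i\le n),
\]
where $h$ is a nonzero nonunit and $y_1,\dots,y_n$ are units whose residues are algebraically independent over $\CC$.
\end{proposition}
\begin{proof}
We write the valuation multiplicatively, so that $A=\{|f|\le1\}$. The ring $A(t)$ is the ring of the Gauss valuation, for which the value of a polynomial is the largest value of its coefficients. For a point $P$ centered at $o$, put
\[
 j(P)=\max(|w|,|b_1|,\dots,|b_n|),\qquad r(P)=\max_i|x_i|<1.
\]
Since $F$ has multiplicity two, $j(P)\le r(P)$. If $j(P)=r(P)=|h|\ne0$, then $J(P)=(h)$ and all $x_i$ lie in $(h)$. Generic moves as in Lemma~\ref{lem:generic} then give a point of the second kind. So it suffices to reach such a point $P$, or else a point with smooth center.

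Choose $\rho\in A$ with $|\rho|=r(P_0)$. As the singularity is isolated, all $x_i^k$ lie in $J\OO_{H,o}$ for some $k$. Hence $j(P_0)\ge|\rho|^k$. After renumbering, we may assume that $\partial_1\partial_2F(o)\ne0$. Taylor's formula then gives, for a move of a point centered at $o$ with $|\tau|<1$,
\begin{equation}\label{eq:cross}
 |b_2'-b_2|=|\tau|\ \text{ in direction }1,\qquad
 |b_1'-b_1|=|\tau|\ \text{ in direction }2.
\end{equation}

Suppose that we have reached $P$, centered at $o$, with $r(P)\le|\rho|$ and $j=j(P)\ne0$. If $j=|\rho|$ we are done, so let $j<|\rho|$. Integral moves preserve $j$ and the bound $r(P)\le|\rho|$. By Lemma~\ref{lem:generic} we may assume that $|w|=j$. If $|b_1|<j$, we make a generic move in direction $2$, for which $|\tau|=j$. By \eqref{eq:cross} we may thus assume that $|w|=|b_1|=j$.

Now move in direction $1$ with parameter $s=\lambda t$, where $t$ is a new variable and
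\[
 \lambda=\begin{cases}1/\rho&\text{if }j\le|\rho|^2,\\ \rho/w&\text{if }j>|\rho|^2.\end{cases}
\]
In both cases $|\lambda|>1$, and \eqref{eq:move} gives
\[
 |\tau|=\min\bigl(j|\lambda|^2,\ j/|a_1|\bigr),
\]
where the second term is omitted if $a_1=0$. Since $a_1(o)=0$, we have $|a_1|\le|\rho|$. Therefore $j/|\rho|\le|\tau|\le1$ in the first case, and $|\rho|<|\tau|<1$ in the second. Also $|w'|=|\tau/s-w|<1$.

If $|\tau|=1$, then $|b_1\lambda^2|=1$ and $|a_1\lambda^2|\le1$. The residue of $\tau$ is then a nonzero function vanishing at $t=0$. The new center is the generic point of $\ell$, which is smooth.

If $|\tau|<1$, the new point $P'$ is centered at $o$. Since $|\tau|>j$, formula \eqref{eq:cross} gives $|b_2'|=|\tau|$. Hence
\[
 |\tau|\le j(P')\le r(P')\le\max(|\tau|,|\rho|).
\]
If $|\tau|\ge|\rho|$, then $j(P')=r(P')$ and we are done. Otherwise we are in the first case, with $r(P')\le|\rho|$ and $j(P')\ge j/|\rho|$, and we repeat the step. Since $j(P_0)\ge|\rho|^k$, this can happen at most $k$ times.
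\end{proof}

\section{The double covers}\label{sec:covers}
We return to the double cover $\pi:X\to Y$ of the introduction. Over a product of affine charts of the factors of $Y$, it has the equation $w^2=F(x_1,\dots,x_n)$, where $F$ is not a square and has degree at most two in each variable. The charts can be centered at any given point. Thus Section~\ref{sec:conics} applies near every point of $X$. In particular, $X$ is unirational and all points of $X^{\sm}$ are movable.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The singular points of $X$ are the ordinary double points lying over those of $R$, so $\widetilde X$ is smooth and projective. Let $A$ be the local ring of a point of $\widetilde X$ over a singular point $o$. The Jacobian ideal at $o$ is the maximal ideal, which becomes principal in $A$. Hence $A$ is movable by Proposition~\ref{prop:node}. The remaining points of $\widetilde X$ are movable by Proposition~\ref{prop:smooth}. Both assertions now follow from Corollary~\ref{cor:criterion}.
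\end{proof}

The same proof works when $Y$ is a product of Grassmannians and $R$ has degree two in each Pl\"ucker embedding, because a minor has degree at most one in each matrix entry. By Proposition~\ref{prop:transverse}, one may also allow arbitrary isolated singular points of $R$ that lie on a coordinate line not contained in $R$. The assertion about $V$ then holds with $\widetilde X$ replaced by the blow-up of the Jacobian ideal.

From now on $Y=(\PP^1)^3$.

\begin{lemma}\label{lem:rational}
If $\Sing X$ is infinite, then $X$ is rational.
\end{lemma}
\begin{proof}
Regard $F$ as a form of tridegree $(2,2,2)$. Suppose first that $F=F_0G^2$ with $G$ nonconstant. Then $F_0$ does not involve one of the three variables, and $X$ is birational to $S\times\PP^1$ for a surface $S$. This surface is unirational, hence rational.

We may now assume that $R$ is reduced. The generic fiber of each of the three projections $X\to(\PP^1)^2$ is then a smooth conic. If $F$ is reducible, some irreducible factor has degree exactly one in some variable. Otherwise the factors would involve disjoint sets of variables, and one of them would be an irreducible binary quadratic form over $\CC$. A factor of degree one gives a rational point on the corresponding generic conic, so $X$ is rational.

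It remains to treat an irreducible $R$ that is singular along a curve $C$. Number the coordinates so that the projection $p$ to $(x_1,x_2)$ does not contract $C$. Write
\[
 F=ax_3^2+bx_3+c,\qquad \Delta=b^2-4ac,\qquad 4aF=(2ax_3+b)^2-\Delta.
\]
The form $\Delta$ has bidegree $(4,4)$, and the generic conic has Brauer class $\theta=(a,\Delta)$. The forms $a,b,c$ have no common factor. Given an irreducible curve in $(\PP^1)^2$, we can therefore change the coordinate $x_3$ so that $a$ does not vanish identically on it. This shows that $\theta$ is unramified along every curve on which $\Delta$ has even order. It also shows that $\Delta$ has order at least two along $p(C)$. Write $\Delta=\Delta_0G^2$ with $\Delta_0$ squarefree. Then $G$ is nonconstant, and we may assume that $\Delta_0$ has degree $0$ or $2$ in $x_1$.

Put $k=\CC(x_2)$. This is a $C_1$ field, so $\Br k=0$. By Faddeev's exact sequence \cite[\S6.4]{GS}, a class in $\Br k(x_1)$ is determined by its residues at the closed points of $\PP^1_k$, and the corestrictions of these residues add up to zero. If $\Delta_0$ has degree $0$ in $x_1$, then $\theta=0$ and $X$ is rational. Otherwise choose $x_1$ so that $\Delta_0$ is a separable quadratic polynomial $g\in k[x_1]$. The residues of $\theta$ are represented by a unit $\delta$ of $k[x_1]/(g)$ whose norm is a square $\nu^2$. Choose the sign of $\nu$ so that $d=\Tr\delta+2\nu\ne0$. The identity $(\delta+\nu)^2=d\delta$ shows that $\theta$ and $(d,g)$ have the same residues, so they are equal. Thus the generic fiber of $x_2:X\to\PP^1$ is birational to the smooth quadric surface $u^2-dv^2=g(x_1)$. This surface has a $k$-point and is $k$-rational. Hence $X$ is rational.
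\end{proof}

\begin{lemma}\label{lem:allvaluations}
Every valuation ring $A$ of $\CC(X)$ containing $\CC$ is movable.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:formal}(1) we may assume that $X$ is irrational. Then $\Sing X$ is finite by Lemma~\ref{lem:rational}, and in particular $R$ is reduced. If the center of $A$ on $X$ is smooth, we apply Proposition~\ref{prop:smooth} and Lemma~\ref{lem:formal}(3). Otherwise we take the center as the origin $o$ of a chart. Let $m\ge2$ be the multiplicity of $F$ there. In the opposite chart, with coordinates $z_i=1/x_i$, the cover is
\begin{equation}\label{eq:opposite}
 \widetilde w^{\,2}=\widetilde F(z),\qquad
 \widetilde F(z)=(z_1z_2z_3)^2F(1/z_1,1/z_2,1/z_3),
\end{equation}
where $\widetilde w=wz_1z_2z_3$. The polynomial $\widetilde F$ is squarefree of total degree $6-m$. If $m\ge4$, then \eqref{eq:opposite} is a quadric, which contradicts the irrationality of $X$.

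If $m=3$, the closure of \eqref{eq:opposite} in $\PP^4$ is a cubic threefold. If it had a double point, projection from that point would make it rational. If it had a triple point, it would be a cone over a unirational surface, and again rational. So the cubic is smooth. The ring $A$ contains one of its local rings, and is movable by Lemmas~\ref{lem:involutions}(1) and~\ref{lem:formal}(3).

Let $m=2$. If some $a_i(o)$ is nonzero, Proposition~\ref{prop:transverse} applies, since finitely generated ideals of $A$ are principal. Otherwise Proposition~\ref{prop:valuation} applies, and only its second alternative needs attention. Let $Q\to\PP^3$ be the double cover branched along the reduced quartic defined by $\widetilde F$. The birational map from our chart of $X$ to $Q$ is regular where $x_1x_2x_3\ne0$. It sends the point $x_i=hy_i$ that we have reached to a point of $Q$ over
\[
 (1:z_1:z_2:z_3)=(h:y_1^{-1}:y_2^{-1}:y_3^{-1}).
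\]
Since $Q$ is complete, this point extends over the valuation ring $A(t)$. Its center lies over the generic point of the plane at infinity, which is not on the quartic because $\deg\widetilde F=4$. The center is therefore movable by Lemma~\ref{lem:involutions}(2). We conclude by Lemma~\ref{lem:transfer}, applied with $X'=Q$, and Lemma~\ref{lem:formal}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:three}]
By Corollary~\ref{cor:criterion}, it suffices to find a projective resolution, isomorphic to $X$ over $X^{\sm}$, all of whose points are movable. If $X$ is rational, any such resolution will do by Lemma~\ref{lem:formal}(1). Otherwise $\Sing X$ is finite, and we choose a chart $H\subset X$ that contains it.

Lemmas~\ref{lem:allvaluations} and~\ref{lem:compact} give a projective model $X'\subset\PP^M$ of $X$ all of whose points are movable. It remains to confine the necessary blow-ups to $\Sing X$. Write the birational map $H\dashrightarrow X'$ as $(g_0:\dots:g_M)$ with $g_j\in\CC[H]$. Let $\sigma:H\times\AA^6\dashrightarrow H$ be the composite of generic moves in the directions $1,2,3,1,2,3$. By \eqref{eq:move},
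\[
 g_j\circ\sigma=G_j/G,\qquad G_j,G\in\CC[H][t],
\]
where $G$ has constant term $1$. Let $\mathcal I\subset\CC[H]$ be the ideal generated by the coefficients of all the $G_j$.

Let $x\in H$ be a smooth closed point. A move in direction $i$ fixes a point at which $w=b_i=0$. Hence Lemma~\ref{lem:generic}(1) shows that the first three moves take $x$ into $\{w\ne0\}$, and Lemma~\ref{lem:generic}(2) then shows that $\sigma(x,\cdot)$ is dominant. So some $G_j(x,t)$ is nonzero. The zero set of $\mathcal I$ therefore lies in the finite set $\Sing X$, and we may extend $\mathcal I$ to $X$ by the unit ideal. By Hironaka's theorem there is a projective resolution $\widetilde X\to X$, an isomorphism over $X^{\sm}$, on which $\mathcal I$ becomes invertible.

Let $A$ be the local ring of a point of $\widetilde X$ over $\Sing X$, and write $\mathcal IA=(f)$. The polynomials $G_j/f$ lie in $A[t]$, and one of them has a unit coefficient. Thus the composite of $\sigma$ with $H\dashrightarrow X'$ defines an $A(t)$-point of $X'$. Its center is movable, so $A$ is movable by Lemmas~\ref{lem:transfer} and~\ref{lem:formal}(2). The other points of $\widetilde X$ are movable by Proposition~\ref{prop:smooth}.
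\end{proof}

\begin{proposition}\label{prop:AM}
The Artin--Mumford threefold has a smooth projective model $V$ that is algebraically elliptic. The group $H^3(V,\mathbf Z)$ has nonzero torsion.
\end{proposition}
\begin{proof}
The threefold of \cite{AM} is a double cover of $\PP^3$ branched along a quartic whose singular locus consists of ten nodes. These nodes are not collinear, since otherwise the cubic partial derivatives would vanish on a whole line. Take three noncollinear nodes as the coordinate points of the plane at infinity. The affine equation of the quartic then has degree at most two in each variable. Hence the threefold is birational to a double cover of $(\PP^1)^3$ of tridegree $(2,2,2)$, and Theorem~\ref{thm:three} provides $V$. By \cite{AM}, the torsion subgroup of $H^3$ is a birational invariant of smooth projective varieties, and it is nonzero for this birational class.
\end{proof}

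\end{document}
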